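\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb C}\newcommand\Q{\mathbb Q}\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}\newcommand\cO{\mathcal O}\newcommand\cR{\mathcal R}
\newcommand\cX{\mathcal X}\newcommand\fX{\mathfrak X}
\newcommand\T{\mathrm T}\newcommand\Db{\mathbf D^{\mathrm b}}
\newcommand\ctr{\mathbin\lrcorner}\newcommand\eps{\varepsilon}
\DeclareMathOperator\Ho{H}\DeclareMathOperator\HH{HH}\DeclareMathOperator\HC{HC}
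\DeclareMathOperator\K{K}\DeclareMathOperator\Hom{Hom}\DeclareMathOperator\End{End}
\DeclareMathOperator\Fun{Fun}\DeclareMathOperator\Perf{Perf}\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}\DeclareMathOperator\id{id}\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Spec{Spec}\DeclareMathOperator\RG{\mathbf R\Gamma}

\title{Commutative hosts for noncommutative deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Orlov conjectured that the noncommutative deformations of a smooth projective variety $X$
embed in commutative deformations of another variety. For surfaces with exceptional structure
sheaf, Hilbert schemes of points achieve this to first order. We treat all dimensions. Every
formal noncommutative deformation of $X$ is, to first order, a semiorthogonal component of a
projective commutative deformation if and only if $\Ho^2(X,\cO_X)=0$. In particular, every
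Poisson structure on a rationally connected variety is induced by a Kodaira--Spencer class.
Under the same vanishing we answer a question of Belmans and Raedschelders in dimension at most three.

The method is to deform the K-theory class of the diagonal, using cyclic homology and the hard
Lefschetz theorem, and to build the commutative variety from this class.
\end{abstract}

\section{Introduction}
\subsection{From Hilbert schemes to arbitrary dimension}
For a smooth complex projective variety $X$, the first-order deformations of the category of
coherent sheaves are classified by
\begin{equation}\label{eq:hkr}
  \HH^2(X)\cong\Ho^2(X,\cO_X)\oplus\Ho^1(X,\T_X)\oplus\Ho^0(X,\textstyle\bigwedge^2\T_X),
\end{equation}
see \cite{Toda}. Only the middle summand deforms $X$ as a variety. But when $S$ is a surface, the
last summand also gives deformations of a variety: $\Ho^0(S,\omega_S^\vee)$ is a summand of
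$\Ho^1(\Hilb^nS,\T_{\Hilb^nS})$ for $n\geq2$. This is due to Hitchin \cite{Hitchin} for regular
surfaces, and to Belmans--Fu--Krug \cite[Corollary~B]{BFK} in general.

To formulate the phenomenon in general, call a smooth projective variety $Y$ together with a
fully faithful functor $\Db(X)\to\Db(Y)$ a \emph{host} of $X$. Restriction of Hochschild
cochains gives a map
\begin{equation}\label{eq:res}
  \Ho^1(Y,\T_Y)\subset\HH^2(Y)\to\HH^2(X).
\end{equation}
Orlov conjectured informally that every $X$ has a host whose commutative deformations induce all
noncommutative deformations of $X$. Belmans and Raedschelders record this in \cite[\S4]{BR}, and
ask whether \eqref{eq:res} can be made surjective \cite[Question~4.1]{BR}.

The known evidence is of two kinds. Categories with a full exceptional collection embed in
derived categories of varieties \cite{Orlov16}, and for noncommutative planes and quadrics one
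can use deformations of the Hilbert square \cite{Orlov15,BR}. For a surface with exceptional
structure sheaf, the Hilbert schemes are hosts \cite{KS} and account for all of \eqref{eq:hkr}
\cite{BFR}. In dimension at least three the Hilbert square of such a variety is still a host, but
it has no more deformations than $X$ itself \cite[Theorem~C]{BFR}. A different source of hosts is
needed.

Call $\kappa\in\Ho^1(Y,\T_Y)$ \emph{projective} if some ample line bundle extends along it, which
is automatic if $\Ho^2(Y,\cO_Y)=0$. Call $\xi\in\HH^2(X)$ \emph{geometric} if it is the image
under \eqref{eq:res} of a projective class, for some host. Call $\xi$ \emph{integrable} if it is
tangent to a deformation over $\C[[t]]$.

\begin{alphatheorem}\label{thm:main}
For a smooth complex projective variety $X$ the following are equivalent:
\begin{enumerate}
  \item[(i)] $\Ho^2(X,\cO_X)=0$;
  \item[(ii)] every integrable class in $\HH^2(X)$ is geometric.
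\end{enumerate}
If they hold, the hosts can be chosen rational.
\end{alphatheorem}

Nothing is assumed about the dimension of $X$, its other Hodge numbers, or its semiorthogonal
decompositions. Poisson structures are integrable by Kontsevich's theorem, so we obtain a version
of Hitchin's theorem in every dimension.

\begin{alphacorollary}\label{cor:poisson}
Let $\pi$ be a Poisson structure on a smooth complex projective variety $X$ with
$\Ho^2(X,\cO_X)=0$, for instance a Fano variety. Then $X$ has a rational host $Y$ such that $\pi$
is in the image of $\Ho^1(Y,\T_Y)$.
\end{alphacorollary}

\subsection{One host for all deformations}
The host in Theorem~\ref{thm:main} depends on the class. When the Hodge diamond is narrow, one
host suffices, and the question of Belmans and Raedschelders has a positive answer.

\begin{alphatheorem}\label{thm:single}
Assume that $\Ho^2(X,\cO_X)=0$, and that either $\dim X\leq3$ or $\mathrm h^{p,q}(X)=0$ for
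$|p-q|\geq2$. Then $X$ has a host $Y$ with $\Ho^2(Y,\cO_Y)=0$ for which \eqref{eq:res} is surjective.
\end{alphatheorem}

By Theorem~\ref{thm:main}, no such host exists if $\Ho^2(X,\cO_X)\neq0$. For diagonal Hodge
diamonds the method reaches every finite order.

\begin{alphatheorem}\label{thm:artin}
Assume that $\mathrm h^{p,q}(X)=0$ for $p\neq q$. Then every noncommutative deformation of $X$ over a
local Artin $\C$-algebra $R$ is a semiorthogonal component of a smooth projective $R$-scheme.
\end{alphatheorem}

We do not prove Orlov's conjecture in full. For general $X$ with $\Ho^2(X,\cO_X)=0$, the existence
of a single host and the extension to higher order are left open, and we make no claim over formal
or algebraic bases.

\subsection{Deforming the class of the diagonal}
The sheaf $\cO_\Delta$ does not deform when one factor of $X\times X$ is quantised. The main point
is that its class in K-theory does. The first obstruction is contraction with the bivector on Hodge
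cohomology, and this vanishes by hard Lefschetz (Section~\ref{sec:deformations}). Even over the dual
numbers there are further obstruction groups, and integrability takes care of these
(Section~\ref{sec:lifting}). The use of Goodwillie's theorem to deform K-theory classes follows
Bloch--Esnault--Kerz \cite{BEK} and Morrow \cite{Morrow}. The passage from a K-theory class to a host
(Section~\ref{sec:geometric}) is a formal argument built on Orlov's gluing theorem and Thomason's
classification of dense subcategories.

\paragraph{Conventions}
Varieties are connected. Categories are idempotent complete pretriangulated dg categories, and
all functors, tensor products and $\Hom$'s are derived. K-theory is nonconnective.
\emph{Hochschild and cyclic homology are taken over $\Q$}, unless another base is indicated.
They are graded homologically, and the periodicity variable $u$ has degree $-2$.

\section{Noncommutative deformations and their action on Hochschild homology}\label{sec:deformations}
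\subsection{Deformations and quantisation}
Let $T$ be $\C$ or $\C[[t]]$, and let $\fX$ be smooth and projective over $T$ with $\Ho^2(\fX,\cO_\fX)=0$.
Let $R_0$ be a local Artin $\C$-algebra and $R=T\otimes_\C R_0$. A \emph{deformation} of $\fX$ over $R$
is a flat sheaf of $R$-algebras $\cA$ with $\cA\otimes_{R_0}\C=\cO_\fX$. In general one must allow
stacks of algebroids, but the vanishing of $\Ho^2(\fX,\cO_\fX)$ gives them a global object \cite{Yek}.

For $\fX=X$ and $R=\C[\eps]$, with $\eps^2=0$, the class $\kappa+\pi$ in \eqref{eq:hkr} corresponds to
the structure sheaf of the commutative deformation $\kappa$, with the product
\begin{equation}\label{eq:star}
  f\star g=fg+\eps\,\pi(\mathrm df,\mathrm dg).
\end{equation}
Line bundles lift to locally free $\cA$-modules. A suitable sum of line bundles generates $\Perf\fX$,
and its lift generates $\Perf\cA$. Hence $\Perf\cA$ is an $R$-linear category with reduction $\Perf\fX$.
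It is smooth and proper, since perfection can be tested modulo a nilpotent ideal of $R$. We also refer
to $\Perf\cA$ as the deformation.

We use two forms of Kontsevich's formality theorem \cite{Kon}.

\begin{theorem}[\cite{Yek,CVdB}]\label{thm:quantisation}
Let $X$ be a smooth complex projective variety with $\Ho^2(X,\cO_X)=0$.
\begin{enumerate}
  \item[(i)] The class $\kappa+\pi_0$ is integrable if and only if there is a smooth projective $\fX$ over
  $T=\C[[t]]$, with special fibre $X$ and Kodaira--Spencer class $\kappa$, carrying a $T$-linear Poisson
  structure $\pi$ which restricts to $\pi_0$.
  \item[(ii)] For such a pair $(\fX,\pi)$ there are compatible deformations $\cA_n$ of $\fX$ over
  $T[s]/s^n$, where $\cA_2$ is given by \eqref{eq:star} with $\eps=s$.
\end{enumerate}
\end{theorem}

Indeed, formality matches associative deformations with commutative deformations equipped with a
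Poisson bracket divisible by $t$. These are algebraic because ample line bundles lift. The version
in \cite{CVdB} covers Lie algebroids, in particular $\T_{\fX/T}$. The tangent map is the
Hochschild--Kostant--Rosenberg map corrected by $\hat A^{1/2}$, and on \eqref{eq:hkr} the correction
lies in $\Ho^2(\cO)=0$.

\begin{theorem}[Calaque--Rossi--Van den Bergh \cite{CRVdB}]\label{thm:cap}
Let $Z$ be a smooth variety over a field $F$ of characteristic zero. Identify $\HH_*(Z/F)$ with
$\bigoplus\Ho^q(Z,\Omega^p_{Z/F})$ by $\td_Z^{1/2}\wedge\mathrm{HKR}$. For
$\gamma\in\Ho^*(Z,\bigwedge^*\T_Z)$, the cap product with
$I(\gamma)=\mathrm{HKR}(\td_Z^{1/2}\ctr\gamma)$ is the contraction $\iota_\gamma$.
\end{theorem}

\subsection{Bivectors act trivially}
K-theory is related to cyclic homology over $\Q$, so we need to work with absolute differential forms.

\begin{proposition}\label{prop:lefschetz}
Let $F$ be a field of characteristic zero, $B$ a smooth affine $F$-variety, and $Z\to B$ smooth and
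projective of relative dimension $n$. Let $\omega\in\Ho^1(Z,\Omega^1_{Z/F})$ be the class of an ample
line bundle. Let $\pi\in\Ho^0(Z,\bigwedge^2\T_{Z/B})$ satisfy $\pi\ctr\omega^2=0$ in $\Ho^2(Z,\cO_Z)$.
Then $\iota_\pi$ is zero on $H=\bigoplus_{p,q}\Ho^q(Z,\Omega^p_{Z/F})$.
\end{proposition}

\begin{proof}
Let $L$ be multiplication by $\omega$. The double commutator $[L,[L,\iota_\pi]]$ is, up to a constant,
multiplication by $\pi\ctr\omega^2$. So it vanishes.

Filter $\Omega^p_{Z/F}$ by the number of differentials coming from $B$. This gives a finite filtration
of $H$, preserved by $L$ and $\iota_\pi$, and a spectral sequence whose first page has the terms
\[
  \Omega^j_{B/F}\otimes\Ho^q(Z,\Omega_{Z/B}^{p-j}).
\]
Give this term the weight $p-j+q-n$. The differential $d_r$ commutes with $L$ and lowers the weight
by $r-1$. By hard Lefschetz on the fibres, $L^i$ is an isomorphism from weight $-i$ to weight $i$ on
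the first page, hence also on the second.

Deligne's argument \cite{Deligne} now gives $d_r=0$ for $r\geq2$, by induction on $r$. If $x$ has
weight $-i$ and $L^{i+1}x=0$, then $d_rx$ has weight at most $-i-1$ and is killed by $L^{i+1}$, so it
is zero. Such elements generate the page under $L$. Thus $\operatorname{gr}H$ is a representation of
$\mathfrak{sl}_2$ with bounded weights, and so is $\End(\operatorname{gr}H)$.

Suppose that $\iota_\pi\neq0$, and let $e\geq0$ be maximal such that $\iota_\pi$ raises the filtration
by $e$. It induces a nonzero endomorphism of $\operatorname{gr}H$ of weight $-2-e$ which is killed by
$(\operatorname{ad}L)^2$. This is impossible, since $(\operatorname{ad}L)^2$ is injective in weights
at most $-2$.
\end{proof}

\begin{corollary}\label{cor:trivial}
Let $T$ be $\C$ or $\C[[t]]$, and let $\fX$ be smooth and projective over $T$ with $\Ho^2(\fX,\cO_\fX)=0$.
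Regard $\pi\in\Ho^0(\fX,\bigwedge^2\T_{\fX/T})$ as a bivector along the second factor of
$Z=\fX\times_T\fX$. Then the cap product with $\pi$ is zero on $\HH_*(Z)$.
\end{corollary}

\begin{proof}
By Popescu's theorem $T$ is a filtered colimit of smooth $\Q$-algebras, and Hochschild homology
commutes with this colimit. The data and the vanishing of $\Ho^2(\cO)$ descend to a finite stage. So we
may assume that $T$ is smooth over $\Q$.

The bivector $\pi$ kills forms pulled back from the first factor. Hence its contraction with any class
in $\Ho^2(Z,\Omega_Z^2)$ which is a polynomial in classes from the two factors is pulled back from
$\Ho^2(\fX,\cO_\fX)=0$. This applies to $\omega^2$ for a product polarisation, so $\iota_\pi=0$ by
Proposition~\ref{prop:lefschetz}. For $\pi'=\mathrm c_1(Z)\ctr\pi$ we get
$\iota_{\pi'}=\pm[\iota_\pi,\mathrm c_1(Z)\wedge-]=0$.

The same observation applies to $\mathrm c_1(Z)^2$ and $\mathrm c_2(Z)$. It shows that
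$I(\pi')=\mathrm{HKR}(\pi')$ and $I(\pi)=\mathrm{HKR}(\pi+c\pi')$ for a constant $c$. Therefore
$\mathrm{HKR}(\pi)=I(\pi-c\pi')$, which acts as zero by Theorem~\ref{thm:cap}.
\end{proof}

\section{Geometric categories over Artin rings}\label{sec:geometric}
Except in Lemma~\ref{lem:goodwillie}, $R$ is a local Artin $\C$-algebra in this section. A smooth and
proper $R$-linear category is \emph{geometric} if it has a fully faithful $R$-linear functor to
$\Perf Y_R$ for a smooth projective $R$-scheme $Y_R$. Functors between smooth and proper categories have
adjoints, so the image is a semiorthogonal component.

For the blow-up $\rho\colon V\to A$ along a smooth centre $W$ of codimension at least two, with
exceptional divisor $W\xleftarrow{q}E\xrightarrow{j}V$, Orlov's formula says that $\rho^*$ and $j_*q^*$
are fully faithful, and
\begin{equation}\label{eq:blowup}
  \Hom(\rho^*a,j_*q^*w)=\Hom(a|_W,w),\qquad\Hom(j_*q^*w,\rho^*a)=0.
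\end{equation}
Replacing $Y_R$ by the blow-up of some $\PP^N_R$ along it, we can always assume that the special fibre
is rational and that $\RG(Y_R,\cO)=R$.

\subsection{Gluing}
Let $M$ be a bimodule over categories $\cG_1$ and $\cG_2$. The \emph{gluing} $\cG_1\times_M\cG_2$ has as
objects the triples $(a,b,m)$, where $m\in M(a,b)$ is closed of degree zero. The complex of morphisms from
$(a,b,m)$ to $(a',b',m')$ is the fibre of
\begin{equation}\label{eq:gluing}
  \Hom(a,a')\oplus\Hom(b,b')\to M(a,b'),\qquad(f,g)\mapsto m'f-gm.
\end{equation}
A category with a two-term semiorthogonal decomposition is the gluing of its components along a shift
of the $\Hom$-bimodule \cite[\S4]{KL}. Orlov \cite{Orlov16} proved over a field that gluing preserves
geometricity. We include a proof over $R$, starting from a version of a result of Eisenbud and
Schreyer \cite{ES}.

\begin{lemma}\label{lem:line-bundle}
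Let $P$ be a perfect complex on a smooth projective $R$-scheme $Z$. There are an iterated projective
bundle $p\colon W\to Z$ and a line bundle $N$ on $W$ such that $p_*N$ is a shift of $P$.
\end{lemma}

\begin{proof}
After a shift, write $P=(P^0\to\dots\to P^m)$ with $m\geq1$ and the $P^i$ locally free, not all zero.
Let $C$ be the exact Koszul complex on $\PP^m$, with $\bigwedge^j\C^{m+1}\otimes\cO(-j)$ in cohomological
degree $-j$. For $0\leq i\leq m$, the subcomplex $C_i$ formed by the terms with $j\leq i$ is quasi-isomorphic
to $\Omega^i_{\PP^m}[i]$.

Consider the subcomplex $\mathcal F=\bigoplus_iP^i[-i]\boxtimes C_i$ of $P\boxtimes C$. It is filtered with
quotients $P^i\boxtimes\Omega^i_{\PP^m}$, so it is quasi-isomorphic to a vector bundle on $Z\times\PP^m$.
Its direct image on $Z$ is $P$, because $\cO(-j)$ is acyclic for $1\leq j\leq m$. Let $W$ be the bundle of
rank one quotients of $\mathcal F$, and $N=\cO_W(1)$.
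\end{proof}

\begin{proposition}\label{prop:gluing}
If $\cG_1$ and $\cG_2$ are geometric and $M$ takes values in $\Perf R$, then $\cG_1\times_M\cG_2$ is geometric.
\end{proposition}

\begin{proof}
Extending $M$ through the projection functors, we may assume that $\cG_i=\Perf Y_i$ and $\RG(Y_1,\cO)=R$.
By \cite{Toen}, $M(a,b)=\RG(Y_1\times_RY_2,(a^\vee\boxtimes b)\otimes P)$ for a perfect complex $P$. Take
$(W,N)$ from Lemma~\ref{lem:line-bundle}, with projections $p_i\colon W\to Y_i$. Then $p_2^*$ is fully
faithful, as $p_{2*}\cO_W=\cO_{Y_2}$.

Embed $W$ over $Y_1$ in $A=Y_1\times\PP^r$ with codimension at least two, and let $V$ be the blow-up.
The functors $a\mapsto\rho^*(a\boxtimes\cO)$ and $b\mapsto j_*q^*(p_2^*b\otimes N)$ are fully faithful.
By \eqref{eq:blowup} their images are semiorthogonal, with $\Hom$-bimodule a shift of $M$. So they generate
a copy of the gluing in $\Perf V$.
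\end{proof}

\subsection{From K-theory to an embedding}
\begin{proposition}\label{prop:k-criterion}
Let $\cX$ be smooth and proper over $R$. Suppose that there are a geometric category $\cG$ and functors
$\Phi\colon\cX\to\cG$ and $\Psi\colon\cG\to\cX$ with $[\Psi\Phi]=[\id]$ in $\K_0(\Fun_R(\cX,\cX))$. Then $\cX$
is geometric.
\end{proposition}

\begin{proof}
\emph{Step 1: we may assume that $\Psi\Phi\cong\id$.}
Let $\mathcal T\subset\Fun_R(\cX,\cX)$ consist of the functors isomorphic to one which factors through a
geometric category. It is closed under shifts. Given $f\colon\Psi_1\Phi_1\to\Psi_2\Phi_2$, glue the two
intermediate categories along $M(a,b)=\Hom(\Psi_1a,\Psi_2b)$. The cone of $f$ is the composition of
\[
  x\mapsto(\Phi_1x,\Phi_2x,f_x)\qquad\text{and}\qquad(a,b,m)\mapsto\operatorname{cone}(m).
\]
Thus $\mathcal T$ is a triangulated subcategory, by Proposition~\ref{prop:gluing}.

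It contains the functors $\Hom(x,-)\otimes_Ry$, which factor through $\Perf R$. These generate
$\Fun_R(\cX,\cX)\cong\cX^{\mathrm{op}}\otimes_R\cX$ up to summands, so $\mathcal T$ is dense. By Thomason
\cite[Theorem~2.1]{Thomason}, membership in a dense triangulated subcategory depends only on the class in
$\K_0$. Hence $\id\in\mathcal T$.

\emph{Step 2: a retract of a geometric category is geometric.}
Choose dg models in which $\cX$ is cofibrant and $\Psi$ is a fibration, in particular surjective on morphism
complexes. By homotopy lifting we can arrange that $\Psi\Phi=\id$ strictly. Put $e=\Phi\Psi$, so that
$\Psi e=\Psi$, and define a bimodule over $\cG$ by
\[
  M(a,b)=\Hom_\cG(a,eb)\times_{\Hom_\cX(\Psi a,\Psi b)}\Hom_\cG(ea,b),
\]
where both maps are induced by $\Psi$. This is a homotopy fibre product, so its values are perfect.
We claim that the functor
\[
  \cX\to\cG\times_M\cG,\qquad x\mapsto(\Phi x,\Phi x,(\id,\id)),
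\]
is fully faithful. For $x,y\in\cX$ write $\Hom(\Phi x,\Phi y)=D\oplus J$, where $D=\Hom(x,y)$ and $J$ is the
kernel of $\Psi$. Then $e$ acts as the projection onto $D$, and $M(\Phi x,\Phi y)=D\oplus J\oplus J$. The map
\eqref{eq:gluing} sends $(f,g)$ to $(f-eg,ef-g)$. In coordinates it is
\[
  ((d,j),(d',j'))\mapsto(d-d',j,-j').
\]
It is surjective, and its kernel is the diagonal copy of $D$. This proves the claim, and
Proposition~\ref{prop:gluing} concludes.
\end{proof}

\subsection{A criterion in cyclic homology}
\begin{lemma}\label{lem:goodwillie}
Let $\cA$ and $\cB$ be deformations of $\fX$ over $R=T\otimes R_0$, as in Section~\ref{sec:deformations}.
Put $\cD=\Fun_R(\Perf\cA,\Perf\cB)$ and $\cD_0=\Perf(\fX\times_T\fX)$. Then $\HH(\cD)$ is bounded below, and the
relative theories of $\cD\to\cD_0$ satisfy
\[
  \K(\cD,\cD_0)\xrightarrow[\ \ch\ ]{\simeq}\HC^-(\cD,\cD_0)\simeq\HC(\cD,\cD_0)[1].
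\]
\end{lemma}

\begin{proof}
We have $\cD=\Perf\cA^{\mathrm{op}}\otimes_R\Perf\cB$. Derived categories with supports remain compactly
generated under deformation \cite{LVdB}, so perfect complexes over $\cA$ and $\cB$ satisfy Thomason's
localisation theorem. Localisation sequences are preserved by tensor products. Fix a finite affine cover of
$\fX$. By Mayer--Vietoris in both factors, every localising invariant of $\cD$ is a finite limit of its values
on the rings $\cA(U)^{\mathrm{op}}\otimes_R\cB(U')$, where $U$ and $U'$ are intersections of members of the cover.
These rings are nilpotent extensions of the $\Q$-algebras $\cO(U\times_TU')$. Their Hochschild homology is
connective, and for them the two equivalences are Goodwillie's theorems \cite{Goodwillie}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ be a smooth complex projective variety with $\Ho^2(X,\cO_X)=0$. Let $\cX$ be a deformation and $X_R$ a
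commutative deformation of $X$ over $R$. If $\ch(\cO_\Delta)\in\HC_0^-(X\times X)$ lifts to
$\HC^-_0(\Fun_R(\Perf X_R,\cX))$, then $\cX$ is geometric.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:goodwillie} the class $[\cO_\Delta]$ lifts to $\K_0$. Every class in $\K_0$ of a triangulated
category is the class of an object. So there is a functor $\Psi\colon\Perf X_R\to\cX$ whose reduction has the class
of the identity. Consider
\[
  \Psi\circ-\colon\Fun_R(\cX,\Perf X_R)\to\Fun_R(\cX,\cX).
\]
By additivity, its reduction induces equivalences on $\K$, $\HH$ and $\HC^-$. The cone of $\HH(\Psi\circ-)$ is
thus a bounded below $\HH(R)$-module whose base change to $\HH(\C)$ vanishes. Nakayama's lemma, applied to its
lowest homology group, shows that it is zero.

Therefore $\Psi\circ-$ is an equivalence on $\HC^-$, and by Lemma~\ref{lem:goodwillie} also on $\K$. So there is a
functor $\Phi$ with $[\Psi\Phi]=[\id]$. The scheme $X_R$ is projective because ample line bundles lift, and
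Proposition~\ref{prop:k-criterion} applies.
\end{proof}

\section{Lifting negative cyclic classes}\label{sec:lifting}
\subsection{A model for the negative cyclic complex}
Let $\Lambda$ be $\Q[s]$ or $\Q[s_1,\dots,s_r]/(s_1,\dots,s_r)^2$, with the variables in weight one. Let $\Omega_\Lambda$
be the de Rham algebra of a minimal weight-graded semifree resolution of $\Lambda$. It has an internal differential
$b$, and a de Rham differential $\mathrm d$ of degree $1$. Under the identification of rational $S^1$-actions with
mixed complexes, $\Omega_\Lambda$ is the commutative algebra $\HH(\Lambda)$ \cite{TV}. We write $\Omega_\Lambda^{(m)}$
for its part of weight $m$.

Let $D$ be a dg algebra over $\Lambda$. Put $D_0=D\otimes_\Lambda\Q$ and $H=\HH_*(D_0)$. Then $\HH(D)$ is a mixed
$\Omega_\Lambda$-module, and its formation commutes with base change in $\Lambda$. A semifree model of it has the form
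$\Omega_\Lambda\otimes N_0$, where $N_0$ computes $\HH(D_0)$. Choose a contraction of $N_0$ onto $H$. The
homological perturbation lemma identifies the weight completion of $\HC^-(D)$ with
\begin{equation}\label{eq:model}
  \Bigl(\prod_{m,i\geq0}u^i\,\Omega_\Lambda^{(m)}\otimes H,\ \ b+u\,\mathrm d+A\Bigr).
\end{equation}
Here $A$ is $\Omega_\Lambda[[u]]$-linear and vanishes modulo $u$ and positive weights. This model is compatible with
base change, and its weight zero quotient computes $\HC^-(D_0)$.

For square-zero $\Lambda$, the normalised Hochschild complex shows that $\Omega_\Lambda^{(m)}$ has homology only in
degrees $m-1$ and $m$. If in addition $\HH(D)$ is bounded below, the completion therefore changes nothing, and
\eqref{eq:model} computes $\HC^-(D)$.

Let $\theta_i\colon H_*\to H_{*-2}$ be the coefficient of $u^0\,\mathrm ds_i$ in the weight one part of $A$. This is the
polar part of the Gauss--Manin connection at the origin. By Getzler's formula \cite{Getzler}, see also \cite{PVV},
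it is up to sign the cap product with the class in $\HH^2(D_0)$ of the first-order deformation in the direction $s_i$.

\subsection{Integrable directions}
\begin{proposition}\label{prop:integrable}
Let $D$ be a dg algebra over $\Q[s]$, and $D_\eps=D\otimes_{\Q[s]}\Q[s]/s^2$. Assume that $\HH(D_\eps)$ is bounded below
and that $\theta=0$ on $H$. Then $\HC^-_0(D_\eps)\to\HC^-_0(D_0)$ is surjective.
\end{proposition}

\begin{proof}
For $\Lambda=\Q[s]$ the complex \eqref{eq:model} is $H[[u,s]]\oplus\mathrm ds\,H[[u,s]]$, with differential
\[
  a+\mathrm ds\,a'\mapsto\partial a+\mathrm ds\,(\nabla a-\partial a'),\qquad\nabla=u\frac{\mathrm d}{\mathrm ds}+\Theta,
\]
for some $\partial,\Theta\in\End(H)[[u,s]]$ with $\nabla\partial=\partial\nabla$. The constant term of $\Theta$ is $\theta=0$,
so we can write $\Theta=u\Theta_1+s\Theta_2$.

Let $a_0\in H[[u]]$ be a cycle for $\partial|_{s=0}$. The equation $\nabla a=0$ has a unique solution $a=\sum a_ns^n$ in
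$H((u))[[s]]$ with constant term $a_0$. Its coefficients satisfy
\[
  (n+1)a_{n+1}=-(\Theta_1a)_n-u^{-1}(\Theta_2a)_{n-1},
\]
so by induction
\begin{equation}\label{eq:poles}
  a_n\in u^{-\lfloor n/2\rfloor}H[[u]].
\end{equation}
Moreover $\partial a=0$, since it solves the same equation with constant term zero.

We show that poles of this size are allowed over $\Lambda'=\Q[s]/s^2$. Resolve $\Lambda'$ by $\Q[s,\eta]$ with $b\eta=s^2$,
so that $\Omega_{\Lambda'}=\Q[s,\mathrm ds,\eta,\mathrm d\eta]$. Let $\cR\subset\Omega_{\Q[s]}((u))$ be the $\Q[[u]]$-subalgebra
generated by $s$, $\mathrm ds$ and $s^2/u$, with differential $u\,\mathrm d$. The assignment
\[
  \eta\mapsto0,\qquad\mathrm d\eta\mapsto-s^2/u
\]
defines a map of dg algebras $\Omega_{\Lambda'}\otimes\Q[[u]]\to\cR$. It is the quotient by $\eta$ and by its boundary
$s^2+u\,\mathrm d\eta$, which is not a zero divisor. Hence in each weight it is a quasi-isomorphism of finite free complexes
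over $\Q[[u]]$.

Filtering by weight and by powers of $u$, we see that $\HC^-(D_\eps)$ is computed by the weight-completed base change of the
above complex to $\cR$. The part of $\cR$ of weight $n$ which does not involve $\mathrm ds$ is
$s^nu^{-\lfloor n/2\rfloor}\Q[[u]]$. By \eqref{eq:poles}, $a$ is a cycle of this base change, and it lifts $a_0$.
\end{proof}

\subsection{Arbitrary directions}
\begin{proposition}\label{prop:narrow}
Let $D$ be a dg algebra over $\Lambda=\Q[s_1,\dots,s_r]/(s_1,\dots,s_r)^2$. Assume that $\HH(D)$ is bounded below and that
$H_i=0$ for $i\leq-3$. Then $\delta\in\HC^-_0(D_0)$ lifts to $\HC^-_0(D)$ if and only if every $\theta_i$ kills the image of
$\delta$ in $H_0$.
\end{proposition}

\begin{proof}
We lift $\delta$ one weight at a time. The obstruction in weight $m\geq1$ lies in $\HC^-_{-1}$ of the mixed complex
$\Omega_\Lambda^{(m)}\otimes N_0$. Contraction with the Euler derivation is a nullhomotopy for $mu$, so the periodic
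homology of this mixed complex vanishes. The obstruction group is therefore $\HC_{-2}(\Omega_\Lambda^{(m)}\otimes N_0)$.
The complex $\Omega_\Lambda^{(m)}\otimes N_0$ has homology in degrees at least $m-3$, so this group is zero for $m\geq2$.

The weight one part of \eqref{eq:model} is $\bigoplus_i(s_iH[[u]]\oplus\mathrm ds_i\,H[[u]])$. Taking the coefficients of
the $u^0\,\mathrm ds_i$ is a quasi-isomorphism onto $H[1]^{\oplus r}$. It sends the obstruction to $(\theta_i\delta)_i$.
\end{proof}

\section{Applications to deformation theory}\label{sec:applications}
If a first-order deformation of $X$ embeds in $\Perf Y_R$, then its class is the restriction of the class of $\Perf Y_R$,
which is the Kodaira--Spencer class of $Y_R$. So to construct hosts it suffices to apply Theorem~\ref{thm:criterion}.

\subsection{Existence of hosts}
\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii), and of Corollary~\ref{cor:poisson}]
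Let $\xi=\kappa+\pi_0$ be integrable. Take $T=\C[[t]]$, $(\fX,\pi)$ and $(\cA_n)$ from Theorem~\ref{thm:quantisation}.
Choose a generator $G$ of $\Perf\fX$ which is a sum of line bundles, and compatible lifts $G_n$ to the $\cA_n$. Computing
with the \v Cech complexes of a fixed finite affine cover, put
\[
  D=\End(G)^{\mathrm{op}}\otimes_T\varprojlim\End_{\cA_n}(G_n).
\]
This is a dg algebra over $\Q[s]$. Its reduction $D_0$ is Morita equivalent to $\fX\times_T\fX$. With $R=T[s]/s^2$, the
algebra $D_\eps$ is Morita equivalent to $\Fun_R(\Perf(\fX\otimes_TR),\Perf\cA_2)$.

The class of this first-order deformation is $\pi$, placed along the second factor. So $\theta=0$ by
Corollary~\ref{cor:trivial}, and $\HH(D_\eps)$ is bounded below by Lemma~\ref{lem:goodwillie}. By
Proposition~\ref{prop:integrable}, the Chern character of the diagonal of $\fX$ lifts to $\HC^-_0(D_\eps)$.

Now change the base along $R\to\C[\eps]$, with $t\mapsto\eps$ and $s\mapsto\eps$. The scheme $\fX\otimes_TR$ becomes the
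commutative deformation $X_\eps$ with class $\kappa$, and $\Perf\cA_2$ becomes the deformation $\cX$ with class $\xi$.
We obtain a lift of $\ch(\cO_\Delta)$ to $\HC^-_0(\Fun(\Perf X_\eps,\cX))$. By Theorem~\ref{thm:criterion}, $\cX$ embeds in a
smooth projective $\C[\eps]$-scheme, whose special fibre can be taken rational. The corollary is the case $\kappa=0$.
\end{proof}

For the next two proofs we note the following. If $M$ is a bounded below $\HH(R)$-module, with $R$ a local Artin
$\C$-algebra, then $M$ and $M\otimes_{\HH(R)}\C$ have their lowest homology in the same degree. So if
$\mathrm h^{p,q}(X)=0$ for $|p-q|>l$, then for $\cD$ as in Lemma~\ref{lem:goodwillie} with $T=\C$ we have
\begin{equation}\label{eq:connective}
  \HH_i(\cD)=\HH_i(\cD_0)=0\qquad\text{for }i<-2l.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Assume first that $\mathrm h^{p,q}(X)=0$ for $|p-q|\geq2$. Let $\kappa_i+\pi_i$ be a basis of $\HH^2(X)$, and let
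$R=\C[s_1,\dots,s_r]/(s_1,\dots,s_r)^2$. Let $\cX$ be the deformation with class $\sum s_i(\kappa_i+\pi_i)$, and $X_R$ the
commutative deformation with class $\sum s_i\kappa_i$. By \eqref{eq:connective}, Proposition~\ref{prop:narrow} applies to
both $\Fun_R(\Perf X_R,\Perf X_R)$ and $\Fun_R(\Perf X_R,\cX)$.

The operators $\theta_i$ of these two categories differ by the cap product with $\pi_i$, so they agree by
Corollary~\ref{cor:trivial}. The class $\ch(\cO_\Delta)$ lifts to the first category, through the identity functor.
Hence it lifts to the second. By Theorem~\ref{thm:criterion}, $\cX$ embeds in $\Perf Y_R$, with rational special fibre $Y$.
The Kodaira--Spencer map of $Y_R$ is a section of \eqref{eq:res}.

If $\dim X\leq3$ and $\Ho^2(X,\cO_X)=0$, the only case left is that of a threefold with a nonzero $3$-form $\sigma$.
Proposition~\ref{prop:lefschetz}, with $B=\Spec\C$, gives $\pi\ctr\sigma=0$ for every bivector $\pi$, and so $\pi=0$.
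Thus $\HH^2(X)=\Ho^1(X,\T_X)$, and we take $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:artin}]
Let $\cX$ be the deformation, $X_R=X\otimes_\C R$, and $\cD=\Fun_R(\Perf X_R,\cX)$. By \eqref{eq:connective}, $\HC(\cD)$ and
$\HC(\cD_0)$ are connective. Lemma~\ref{lem:goodwillie} gives $\HC^-_{-1}(\cD,\cD_0)=\HC_{-2}(\cD,\cD_0)=0$. So
$\ch(\cO_\Delta)$ lifts, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Gerby deformations are not geometric}
Every $\beta\in\Ho^2(X,\cO_X)$ is integrable, being tangent to the gerbe $\exp(t\beta)$. The next proposition therefore
proves (ii)$\Rightarrow$(i) in Theorem~\ref{thm:main}.

\begin{proposition}
No nonzero class $\beta\in\Ho^2(X,\cO_X)$ is geometric.
\end{proposition}

\begin{proof}
Let $\Phi\colon\Db(X)\to\Db(Y)$ be a host. Suppose that $\kappa\in\Ho^1(Y,\T_Y)$ restricts to $\beta$, and that
$\kappa\ctr\omega=0$ for an ample class $\omega$. The injection $\Phi_*\colon\HH_*(X/\C)\to\HH_*(Y/\C)$ intertwines the cap
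products with $\beta$ and $\kappa$. Under the isomorphisms of Theorem~\ref{thm:cap}, $\Phi_*$ is the cohomological
Fourier--Mukai transform $\Ho^*(X,\C)\to\Ho^*(Y,\C)$ \cite[Theorem~1.2]{MS}, which is defined over $\Q$. Let $U$ be its image.

The canonical bundle extends along $\kappa$, so $\mathrm c_1(Y)\ctr\kappa=0$. By Theorem~\ref{thm:cap}, $\kappa$ therefore acts
by the contraction $\vartheta=\iota_\kappa$, while $\beta$ acts by the cup product. So $\vartheta$ preserves $U$ and acts there
as $\beta\wedge-$. Its complex conjugate $\bar\vartheta$ also preserves $U$, and acts as $\bar\beta\wedge-$. In particular
$\vartheta$ and $\bar\vartheta$ commute on $U$.

The operator $\vartheta$ is a derivation of $\Ho^*(Y,\C)$ of type $(-1,1)$ which kills $\omega$. It therefore preserves the
Lefschetz decomposition, is skew for the Hodge--Riemann forms $Q$, and anticommutes with the Weil operator $C$. For the
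positive definite Hermitian form $h(x,y)=Q(Cx,\bar y)$ this gives
\[
  h(\vartheta x,y)=-Q(\vartheta Cx,\bar y)=Q(Cx,\vartheta\bar y)=h(x,\bar\vartheta y).
\]
Hence $\vartheta|_U$ is normal. It is also nilpotent, so it vanishes, and $\beta=\beta\wedge1=0$.
\end{proof}

\subsection{Hilbert schemes of points on surfaces}
\begin{example}
Let $S$ be a smooth projective surface and $n\geq2$. Then
\[
  \Ho^2(\Hilb^nS,\cO)\cong\Ho^2(S,\cO_S)\oplus\textstyle\bigwedge^2\Ho^1(S,\cO_S).
\]
So all integrable classes in $\HH^2(\Hilb^nS)$ are geometric if and only if $p_g(S)=0$ and $q(S)\leq1$.

If $p_g(S)=q(S)=0$, the Hodge diamond of $\Hilb^nS$ is diagonal, and \cite{BFK} gives
\[
  \HH^2(\Hilb^nS)\cong\Ho^1(S,\T_S)\oplus\Ho^0(S,\omega_S^\vee)^{\oplus2}\oplus\textstyle\bigwedge^2\Ho^0(S,\T_S).
\]
The Hilbert scheme itself realises the first summand and one copy of $\Ho^0(S,\omega_S^\vee)$. By
Theorem~\ref{thm:artin}, for every $m$ there is a rational host whose commutative deformations induce the whole versal
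noncommutative deformation of $\Hilb^nS$ up to order $m$.
\end{example}

\end{document}
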